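\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\HM}{H_{\mathcal M}}
\newcommand{\Het}{H_{\textup{\'et}}}
\newcommand{\HdR}{H_{\mathrm{dR}}}
\newcommand{\hH}{\widehat H}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\cD}{\mathcal D}
\newcommand{\sF}{\mathsf F}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
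\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\title{\textsc{Regulators and $p$-adic nearby cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{Abstract.}
For a semistable scheme of any dimension over a $p$-adic ring of integers, we show that the stalks of the $p$-adic nearby cycles of $\ZZ_p(r)$ are, in every degree $i\leqslant r$, the $p$-adic completions of integral motivic cohomology groups.
As an application, the algebraic $K$-groups of a complete discretely valued field of mixed characteristic with finitely generated residue field contain no copy of $\QQ_p/\ZZ_p$.
For arbitrary ind-smooth henselian local algebras and odd $p$, we compute the divisible $p$-torsion in the $K$-theory of the generic fibre, up to isogeny, in terms of algebraic de Rham cohomology.

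\section{Introduction}

Let $p$ be a prime and $K$ a finite extension of $\QQ_p$, with ring of integers $O_K$, uniformiser $\varpi$ and residue field $k$.
Syntomic cohomology was introduced by Fontaine and Messing \cite{FM} in order to compare \'etale and crystalline cohomology.
Since Kato's article \cite{Kat} it has also served as the $p$-adic counterpart of Deligne cohomology, that is, as the target of regulators.
Its relation to $p$-adic nearby cycles is now well understood \cite{Kat,Tsu,CN,BM}, also with coefficients \cite{Abh}, and so is its relation to motivic cohomology modulo $p^n$ \cite{Gei,EN}.
These results concern finite or $p$-adically complete coefficients, and they do not say which classes are values of a regulator.
In this article we answer that question locally on semistable schemes.

\subsection{$p$-adic nearby cycles}

Let $\mathfrak X$ be a strictly semistable $O_K$-scheme of relative dimension $d$, and let $\iota$ and $\jmath$ be the inclusions of its special and generic fibres.
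Denote by $\mathcal S_n(r)$ the log-syntomic complex modulo $p^n$.
We will use the following comparison theorem of Colmez and Nizio\l.

\begin{thm}[{\cite[Theorem 1.1]{CN}}]\label{thm:CN}
For $0\leqslant i\leqslant r$, the kernel and cokernel of the Fontaine--Messing period map
\[
\alpha:\mathcal H^i(\mathcal S_n(r))\longrightarrow \iota^*\mathrm R^i\jmath_*\ZZ/p^n(r)
\]
are killed by $p^N$, where $N$ depends only on $K$ and $r$ (and possibly on $d$ if $p=2$).
\end{thm}

Here we have identified the lattice $\ZZ_p(r)'$ of loc.\ cit.\ with $\ZZ_p(r)$ by a homothety.
Let $R$ be the henselisation or a strict henselisation of $\mathfrak X$ at a point of the special fibre, and set $A=R[1/p]$.
In the second case, $\Het^i(A,\ZZ/p^n(r))$ is a stalk of the sheaf of nearby cycles.
Write $\hH^i(A,r):=\lim_n\Het^i(A,\ZZ/p^n(r))$, and let $\HM^i(A,r)$ be motivic cohomology with coefficients in $\ZZ(r)$.
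For $i\leqslant r$, the norm residue theorem gives an exact sequence
\begin{equation}\label{eq:basic}
0\longrightarrow \HM^i(A,r)^\wedge\xrightarrow{\ \mathrm{reg}\ }\hH^i(A,r)\longrightarrow T_p\HM^{i+1}(A,r)\longrightarrow0,
\end{equation}
where $M^\wedge:=\lim_nM/p^n$ and $T_pM:=\Hom(\QQ_p/\ZZ_p,M)$.
So the obstruction to approximating a nearby cycle by regulators is the divisible torsion in the next motivic cohomology group.
Computations with finite coefficients determine the middle term of \eqref{eq:basic}, but do not separate the outer terms.

\subsection{Density of regulators}

In degree $i=r$, the sheaves of nearby cycles are generated by symbols, by Bloch--Kato \cite{BK} and Hyodo \cite{Hyo}.
Our main result covers all degrees $i\leqslant r$.

\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
Let $A=R[1/p]$ be as above.
For all $i\leqslant r$, the regulator induces an isomorphism
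\[
\HM^i(A,r)^\wedge\xrightarrow{\ \sim\ }\hH^i(A,r).
\]
Moreover, none of the groups $\HM^i(A,r)$ and $K_n(A)$, for any $i,r,n$, contains a copy of $\QQ_p/\ZZ_p$.
\end{thm}

There is no restriction on $p$, on the ramification of $K$, on the dimension or on the twist.
No power of $p$ is lost, although the proof uses Theorem \ref{thm:CN}.

\begin{cor}[Corollary \ref{cor:fields}]\label{intro:fields}
Let $\mathcal K$ be a complete discretely valued field of mixed characteristic $(0,p)$ whose residue field is finitely generated over $\FF_p$.
Then none of the groups $\HM^i(\mathcal K,r)$ and $K_n(\mathcal K)$ contains a copy of $\QQ_p/\ZZ_p$.
\end{cor}

\begin{rem}
For $K_2$ of a $p$-adic field, Corollary \ref{intro:fields} is Merkurjev's theorem \cite{Mer}, conjectured by Tate.
The higher $K$-groups of $p$-adic fields with finite coefficients were computed in \cite{HM}; for the difficulty of passing to integral coefficients see \cite[\S VI.7]{Wei}.
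The case $d=0$ of Theorem \ref{intro:main} is the first step of our proof, and we include an argument since we know of no published reference.
In characteristic $p$, the $K$-groups of a field have no $p$-torsion at all \cite{GL}.
\end{rem}

\begin{rem}
Both the local and the arithmetic nature of the hypotheses matter.
Asakura and Saito \cite{AS} found projective surfaces over $p$-adic fields whose Chow group has infinite $p$-primary torsion.
For fields containing an algebraically closed field, Kahn \cite{Kah} showed that $\HM^i(-,r)$ is divisible when $i<r$, so that the regulator is zero.
We treat constant coefficients only, and make no claim for the coefficient systems of \cite{Abh}.
\end{rem}

\subsection{Divisible torsion and de Rham cohomology}

For larger local rings divisible torsion does occur, and Theorem \ref{intro:main} allows us to compute it.
Set $V_pM:=T_pM\otimes\QQ$.
For an $O_K$-algebra $R$, let $\HdR^*(R)$ be the cohomology of the complex $\Omega^\bullet_{R/O_K}$ of K\"ahler differentials, without any completion.

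\begin{thm}[Theorem \ref{thm:dR}]\label{intro:dR}
Assume that $p$ is odd.
Let $R$ be a henselian local ring of residue characteristic $p$ which is a filtered colimit of smooth $O_K$-algebras.
Then we have isomorphisms
\begin{align*}
V_p\HM^{i+1}(R[1/p],r)&\simeq V_p\HdR^i(R)\qquad(i<r),\\
V_pK_n(R[1/p])&\simeq V_p\HdR^{n-1}(R)\oplus V_p\HdR^{n-3}(R)\oplus\cdots.
\end{align*}
\end{thm}

The second formula has the shape of the comparison between $p$-adically completed relative $K$-theory and cyclic homology (see \cite{AMMN}), but it concerns the groups before completion.
It shows, for example, that Theorem \ref{intro:main} fails for $O_K[[x]]$, and that Corollary \ref{intro:fields} fails for transcendental perfect residue fields (Example \ref{exm:sharp}).

\subsection{Outline of the paper}

The last term of \eqref{eq:basic} is torsion free and $p$-adically separated.
To prove that it vanishes we may therefore ignore all torsion classes, even though their orders are unbounded, and it is enough to find regulators approximating the remaining classes.
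This is why a comparison up to a power of $p$ can give an integral result.
The necessary generalities are in \S\ref{sec:mot}.

In \S\ref{sec:gal} we treat $H^1(K,\ZZ_p(r))$.
We show that it is rationally spanned by classes coming from number fields, by twisting with a character of order $p$ chosen to kill a Selmer group.
This way of lowering Selmer ranks is due to Mazur and Rubin \cite{MR1,MR2}.

In \S\ref{sec:cartier} we show that traces of forms $c\dlog u_1\wedge\cdots\wedge\dlog u_j$, with $c$ a constant, generate a dense subgroup of the completed de Rham cohomology of $R$ modulo torsion.
We combine the d\'ecalage argument of Berthelot--Ogus \cite[\S8]{BO} with a description of indefinitely closed forms in characteristic $p$ which, in the smooth case, goes back to Raynaud (see \cite[0.2.5]{Ill}).

In \S\ref{sec:syn} we relate de Rham and \'etale cohomology, for $i<r$, by maps
\[
H^{i-1}(\hO_R/p^n)\xleftarrow{\ \pi\ }H^{i-1}(\DR(R,r)_n)\xrightarrow{\ \delta\ }H^i(\Syn(R,r)_n)\xrightarrow{\ \alpha\ }\Het^i(R[1/p],\ZZ/p^n(r))
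\]
which are isomorphisms up to a bounded power of $p$.
This is a uniform version of \cite[Corollary 1.4]{CN}.
Under these maps, the forms above correspond to cup products of Kummer classes with the classes of \S\ref{sec:gal}.
The theorems follow in \S\ref{sec:main}.

\begin{nota}
A homomorphism $f$ is a \emph{$p^N$-isomorphism} if $p^N$ kills its kernel and cokernel, and an \emph{isogeny} if this holds for some $N$.
A $p^N$-isomorphism has a \emph{quasi-inverse} $g$, sending $x$ to $p^N$ times any preimage of $p^Nx$.
It satisfies $fg=p^{2N}$ and $gf=p^{2N}$, and for fixed $N$ it is functorial in $f$.
For a complex $M$ with differential $d$, we write $M^{[p]}$ for the same graded group with differential $pd$.
\end{nota}

\section{Motivic cohomology and Tate modules}\label{sec:mot}

In this section we fix our setup and collect the facts on motivic cohomology that will be needed.

\subsection{Setup and notations}

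Set $W=W(k)$, let $e=[K:W[1/p]]$, and let $P\in W[X]$ be the minimal polynomial of $\varpi$.
For integers $1\leqslant a\leqslant d+1$ and a ring $B$, write
\[
B[T]:=B[T_1,\ldots,T_a,T_{a+1}^{\pm1},\ldots,T_{d+1}^{\pm1}],\qquad X:=T_1\cdots T_a .
\]

\begin{assum}\label{assum}
The ring $R$ is a henselian local ring which is a filtered colimit of \'etale algebras over $O_K[T]/(X-\varpi)$, and $T_1,\ldots,T_a$ lie in its maximal ideal.
\end{assum}

The henselisations and strict henselisations considered in the introduction are of this form, and one can take $a=1$ at smooth points.
Such a ring $R$ is regular, and $T_1,\ldots,T_a$ are part of a regular system of parameters.
We set $R_0=R/\varpi$.

A \emph{constant extension} of $R$ is a local factor $R'$ of $R\otimes_{O_K}O_{K'}$, for a finite unramified extension $K'/K$.
It satisfies Assumption \ref{assum}, and it is a finite \'etale Galois extension of $R$, with group a subgroup $\Delta\subset\Gal(K'/K)$.

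\subsection{Regulators}

For an abelian group $M$, the group $T_pM=\lim_nM[p^n]$ is torsion free and $p$-adically separated.
It is zero exactly when $M$ contains no copy of $\QQ_p/\ZZ_p$.
The functor $T_p$ is left exact, and $V_p$ takes isogenies to isomorphisms.

Let $A$ be a filtered colimit of smooth algebras over a field of characteristic $0$.
Its motivic cohomology is the corresponding colimit.
For $i\leqslant r$, motivic cohomology with coefficients in $\ZZ/p^n(r)$ agrees with \'etale cohomology \cite{Voe}, so we have exact sequences
\[
0\longrightarrow\HM^i(A,r)/p^n\longrightarrow\Het^i(A,\ZZ/p^n(r))\longrightarrow\HM^{i+1}(A,r)[p^n]\longrightarrow0 .
\]
Their limit is \eqref{eq:basic}.
We call a class in $\hH^i(A,r)$ \emph{motivic} if it lies in $\HM^i(A,r)^\wedge$, i.e.\ if its reduction modulo each $p^n$ is a regulator.
Pullbacks and cup products of motivic classes are motivic.
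A class with a nonzero motivic multiple is motivic, because Tate modules are torsion free.

\begin{lem}\label{lem:transfer}
If $A\to A'$ is finite \'etale of constant positive degree, then $T_p\HM^i(A,r)\to T_p\HM^i(A',r)$ is injective.
\end{lem}
\begin{proof}
Its composite with the transfer is multiplication by the degree on a torsion-free group.
\end{proof}

\subsection{Relation to $K$-theory}

Fix an integer $q>1$ prime to $p$, and let $\psi$ be the $q$-th Adams operation.
For smooth algebras over a field, there is a convergent spectral sequence from motivic cohomology to $K$-theory, in which $\HM^{2r-n}(-,r)$ contributes to $K_n$.
After localisation at $p$, the operation $\psi$ acts on it, by $q^r$ in weight $r$ (see \cite{FS,GS,Lev}, and \cite{EM} for a functorial treatment).

\begin{lem}\label{lem:adams}
Let $A$ be a filtered colimit of rings $A_\lambda$, each ind-\'etale over a smooth algebra over a field of characteristic $0$.
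Assume that there is an integer $c$ such that $\HM^i(A_\lambda,r)=0$ for all $\lambda$ and all $i>r+c$.
Then, in the category of $\ZZ_{(p)}$-modules up to isogeny,
\[
K_n(A)_{(p)}\simeq\textstyle\bigoplus_{r=0}^{n+c}\HM^{2r-n}(A,r)_{(p)},
\]
and $\psi$ acts by $q^r$ on the summand of weight $r$.
In particular $V_pK_n(A)\simeq\bigoplus_rV_p\HM^{2r-n}(A,r)$.
\end{lem}
\begin{proof}
Only the weights $0\leqslant r\leqslant n+c$ contribute to $K_n(A_\lambda)$, so the colimit of the spectral sequences converges to $K_*(A)$, with a finite filtration in each degree.
A differential from weight $r$ to weight $r'\neq r$ is killed by $q^r-q^{r'}$.
Hence the spectral sequence degenerates in the isogeny category, which is abelian and $\QQ$-linear.
The filtration splits there because the eigenvalues $q^r$ are distinct.
\end{proof}

The hypothesis holds for fields, with $c=0$, and for $R[1/p]$ under Assumption \ref{assum}, with $c=d$.

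\begin{lem}\label{lem:above}
Under Assumption \ref{assum}, we have $T_p\HM^i(R[1/p],r)=0$ for $i>r$.
\end{lem}
\begin{proof}
Consider the following property of a ring $B$: for every $n$, the group $K_n(B)$ is killed by a product of operators $\psi-q^s$ with $0\leqslant s\leqslant n$.
Local rings have this property, since the $(n+1)$-st step of the $\gamma$-filtration on $K_n$ of a local ring is zero \cite[Th\'eor\`eme 1]{Sou}.
Let $B$ be regular, and let $t$ be a nonzerodivisor with $B/t$ regular.
Then the sequence $K_n(B)\to K_n(B[1/t])\xrightarrow{\partial}K_{n-1}(B/t)$ is exact, and $\partial\psi=q\psi\partial$ by Riemann--Roch \cite[Th\'eor\`eme 3]{Sou}.
So the property passes from $B$ and $B/t$ to $B[1/t]$.
By induction on $a$, it holds for every ring obtained from a regular local ring by inverting $a$ members of a regular system of parameters, and in particular for $R[1/p]=R[1/T_1\cdots T_a]$.

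If $r<i\leqslant2r$, then $n=2r-i$ is smaller than $r$, and Lemma \ref{lem:adams} shows that $\HM^i(R[1/p],r)_{(p)}$ has finite exponent.
For $i>2r$ the group is zero.
\end{proof}

\begin{lem}\label{lem:number}
If $E$ is a number field and $r\geqslant2$, then every class in $\hH^1(E,r)$ is motivic.
\end{lem}
\begin{proof}
Consider the localisation sequence $K_{2r-2}(O_E)\to K_{2r-2}(E)\to\bigoplus_wK_{2r-3}(k(w))$.
By Quillen's theorems, the first group is finitely generated and the last is a direct sum of finite groups.
So $T_pK_{2r-2}(E)=0$, and $T_p\HM^2(E,r)=0$ by Lemma \ref{lem:adams}.
\end{proof}

\section{Galois cohomology of $p$-adic fields}\label{sec:gal}

The goal of this section is the following statement.

\begin{prop}\label{prop:point}
For every finite extension $K/\QQ_p$ and every $r\geqslant2$, all classes in $\hH^1(K,r)=H^1(K,\ZZ_p(r))$ are motivic.
\end{prop}

By \eqref{eq:basic} and Lemma \ref{lem:transfer} we may enlarge $K$, so in this section we assume that $\mu_{p^2}\subset K$.
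Fix a dense number field $F\subset K$ such that
\begin{equation}\label{eq:F}
\mu_{p^2}\subset F,\qquad [F:\QQ]\geqslant2[K:\QQ_p]+2 .
\end{equation}
Let $v$ be the induced place of $F$, and write $G_w$ for a decomposition group at a place $w$.
Fix a prime $\ell\neq p$.
Let $\mathcal O$ be the ring of integers of $\QQ_p(\mu_{p\ell})$, let $\zeta\in\mathcal O$ be a primitive $p$-th root of unity, and let $\FF=\mathcal O/(\zeta-1)$ be the residue field.

By the Grunwald--Wang theorem, there is a character $\chi:G_F\to\mathcal O^\times$ of order $\ell$ which is trivial on $G_v$ and nontrivial on $G_w$ for all other $w\mid p$.
Let $\Sigma$ consist of the places above $p\infty$ and the places where $\chi$ ramifies.
Thus $\chi$ is nontrivial on $G_w$ for every finite $w\in\Sigma\smallsetminus\{v\}$.
Since $\mu_p\subset F$, the Cartier dual of $\FF(\chi)$ is $\FF(\chi^{-1})$.
For the duality theorems used below we refer to \cite[\S\S8.6--8.7]{NSW}.

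\subsection{Selmer groups}

Call a continuous homomorphism $\tau:G_F\to\ZZ/p$ \emph{admissible} if it vanishes on $G_w$ for all $w\in\Sigma$, and if $\chi$ is trivial on $G_w$ whenever $\tau$ ramifies at $w$.
Let $\Sigma_\tau$ be the union of $\Sigma$ and the set of places where $\tau$ ramifies.
Define subspaces $\mathcal L_w\subset H^1(F_w,\FF(\chi))$ by
\[
\mathcal L_w=\begin{cases}
H^1(F_v,\FF(\chi))&\text{if }w=v,\\
0&\text{if }w\in\Sigma\smallsetminus\{v\},\\
\FF\cdot\tau|_{G_w}\subset\Hom(G_w,\FF)&\text{if }w\in\Sigma_\tau\smallsetminus\Sigma,\\
\text{the unramified classes}&\text{if }w\notin\Sigma_\tau .
\end{cases}
\]
Let $\Sel(\tau)\subset H^1(F,\FF(\chi))$ be the Selmer group defined by these conditions, and let $\Sel^*(\tau)\subset H^1(F,\FF(\chi^{-1}))$ be the one defined by their annihilators.
Both are finite.

\begin{lem}\label{lem:selmer}
There is an admissible $\tau$ with $\Sel(\tau)=0$.
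\end{lem}
\begin{proof}
The zero homomorphism is admissible.
Choose an admissible $\tau$ for which $\dim\Sel(\tau)$ is minimal, and suppose that $\Sel(\tau)$ contains a class $c\neq0$.
As $\chi\neq1$, the Greenberg--Wiles formula reads
\[
\dim\Sel(\tau)-\dim\Sel^*(\tau)=\textstyle\sum_w\big(\dim\mathcal L_w-\dim H^0(F_w,\FF(\chi))\big).
\]
The place $v$ contributes $[K:\QQ_p]+1$, the other finite places contribute $0$, and each of the $[F:\QQ]/2$ infinite places contributes $-1$.
By \eqref{eq:F} the sum is at most $0$, so $\Sel^*(\tau)$ contains a class $c^*\neq0$.

Let $F_1/F$ be the finite abelian extension cut out by $\chi$ and by the elements of $H^1(G_{F,\Sigma_\tau},\mu_p)$.
An abelian group has no cohomology with coefficients in a nontrivial character, so $c$ and $c^*$ restrict to nonzero homomorphisms $G_{F_1}\to\FF$.
A group is not the union of two proper subgroups, hence some element of $G_{F_1}$ lies in neither kernel.
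By Chebotarev's theorem, there is a place $w\notin\Sigma_\tau$, split in $F_1$, at which the localisations $c_w$ and $c_w^*$ are both nonzero.

Consider the homomorphisms $G_F\to\ZZ/p$ which are unramified outside $w$ and vanish on the decomposition groups at $\Sigma_\tau$.
By global duality, their image in $H^1(F_w,\ZZ/p)/H^1_{\mathrm{ur}}$ is the annihilator of the image of $H^1(G_{F,\Sigma_\tau},\mu_p)$ in $H^1_{\mathrm{ur}}(F_w,\mu_p)$.
The latter image is zero because $w$ splits in $F_1$.
So one of these homomorphisms, say $\tau'$, ramifies at $w$.
Then $\tau+\tau'$ is admissible, and its local conditions agree with those of $\tau$ away from $w$.

Let $x\in\Sel(\tau+\tau')$.
The local pairings of $x$ and $c^*$ vanish away from $w$, hence also at $w$ by reciprocity.
Since $c^*_w$ spans the unramified line, $x_w$ is unramified.
But $x_w$ is a multiple of the ramified character $(\tau+\tau')|_{G_w}$, so $x_w=0$.
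Therefore $\Sel(\tau+\tau')$ is a subspace of $\Sel(\tau)$ which does not contain $c$, contradicting minimality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:point}}

Take $\tau$ as in Lemma \ref{lem:selmer} and set $G=G_{F,\Sigma_\tau}$.
Let $U=\mathcal O(1-r)\otimes\chi\zeta^\tau$ and $V=U[1/p]$, so that $U/(\zeta-1)=\FF(\chi)$.
We claim that a class in $H^1(G,V)$ which vanishes at every place of $\Sigma_\tau\smallsetminus\{v\}$ is zero.

Suppose not.
The $\mathcal O$-module $H^1(G,U)$ is finitely generated, so after scaling we obtain $x\in H^1(G,U)$ whose reduction $\bar x\in H^1(G,\FF(\chi))$ is nonzero, and such that $x_w$ is torsion for all $w\in\Sigma_\tau\smallsetminus\{v\}$.
For these places $x_w$ comes from $H^0(F_w,V/U)$.
If $w\in\Sigma\smallsetminus\{v\}$ is finite, this group is zero because $\chi$ is nontrivial on $G_w$.
If $w\in\Sigma_\tau\smallsetminus\Sigma$, it is contained in $(\zeta-1)^{-1}U/U$, because inertia acts through $\zeta^\tau$.
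In this case $x_w$ is a multiple of the cocycle
\[
g\longmapsto\big(\chi_{\mathrm{cyc}}(g)^{1-r}\zeta^{\tau(g)}-1\big)/(\zeta-1).
\]
Since $\chi_{\mathrm{cyc}}\equiv1\bmod p^2$ by \eqref{eq:F}, this cocycle reduces to $\tau|_{G_w}$.
It follows that $\bar x\in\Sel(\tau)=0$, a contradiction.

Now let $V^*=\mathcal O[1/p](r)\otimes(\chi\zeta^\tau)^{-1}$ be the Tate dual of $V$.
Suppose that $y\in H^1(F_v,V)$ annihilates the image of $H^1(G,V^*)$.
By Poitou--Tate duality, the family of local classes which is $y$ at $v$ and $0$ at the other places of $\Sigma_\tau$ comes from $H^1(G,V)$.
So $y=0$ by the claim, and $H^1(G,V^*)\to H^1(F_v,V^*)$ is surjective.

Let $E/F$ be the extension cut out by $\chi$ and $\tau$.
The place $v$ splits in $E$, so we may embed $E$ in $K$ over $F$.
The surjection above factors through
\[
H^1(G_{E,\Sigma_\tau},\ZZ_p(r))\otimes_{\ZZ_p}\mathcal O[1/p]\longrightarrow H^1(K,\ZZ_p(r))\otimes_{\ZZ_p}\mathcal O[1/p].
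\]
Hence every class in $\hH^1(K,r)$ has a nonzero multiple coming from $\hH^1(E,r)$.
We conclude by Lemma \ref{lem:number}.\qed

\section{The Cartier operator and de Rham cohomology}\label{sec:cartier}

In this section we find topological generators for de Rham cohomology modulo torsion.
From now on $K$ is again arbitrary, and $R$ satisfies Assumption \ref{assum}.

\subsection{Crystalline coordinates}

The ring $R_0$ is ind-\'etale over $W[T]/(p,X)$.
Let $R^+$ be the limit of its unique ind-\'etale lifts to the rings $W[T]/(p,X)^n$.
It is noetherian and flat over $W[X]$, and $R^+/P(X)$ is the $p$-adic completion $\widehat R$ of $R$.
The derivations $\partial_t=T_t\,\partial/\partial T_t$ extend to $R^+$.
The endomorphism $\varphi$ of $W[T]$ given by Frobenius on $W$ and by $T_t\mapsto T_t^p$ has a unique extension to $R^+$ lifting the Frobenius of $R_0$.

Set $\widetilde L=\bigoplus_{t=1}^{d+1}\ZZ\dlog T_t$ and $L=\widetilde L/\ZZ\dlog X$.
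We have the absolute and relative logarithmic de Rham complexes
\[
\widetilde\Omega=R^+\otimes\textstyle\bigwedge^\bullet\widetilde L,\qquad\Omega=R^+\otimes\bigwedge^\bullet L,\qquad df=\sum_t\partial_t(f)\dlog T_t .
\]
The differential of $\Omega$ is $W[X]$-linear, and $\hO_R:=\Omega/P(X)$ is the completed logarithmic de Rham complex of $R$ over $O_K$.
For $a=1$ it is the completion of $\Omega^\bullet_{R/O_K}$.
On $\widetilde\Omega$ and $\Omega$ set $\sF=\varphi\otimes1$; then $d\sF=p\sF d$.
Let $\widetilde\omega$ and $\omega$ be the reductions of these complexes modulo $(p,X)$.

\begin{lem}[Cartier isomorphism]\label{lem:cartier}
The map $\sF$ induces bijections $\widetilde\omega^j\to H^j(\widetilde\omega)$ and $\omega^j\to H^j(\omega)$.
\end{lem}
\begin{proof}
The differentials are linear over $p$-th powers, and the relative Frobenius of an ind-\'etale map is an isomorphism.
So we may replace $R_0$ by $k[T]/X$.
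This ring has a basis of monomials $T^\mu$ with $\min(\mu_1,\ldots,\mu_a)=0$.
On the summand indexed by $\mu$, the differential is exterior multiplication by $\sum_t\mu_t\dlog T_t$.
This vector is zero in $\widetilde L/p$, or in $L/p$, exactly when $p$ divides $\mu$.
The corresponding summands form the image of $\sF$, and the others are acyclic.
\end{proof}

\subsection{Indefinitely closed forms}

The inverse of $\sF$ defines the Cartier operator $C$, from closed forms in $\omega^j$ to $\omega^j$.
A form $\eta$ is \emph{indefinitely closed} if $\eta,C\eta,C^2\eta,\ldots$ are all closed.
A \emph{symbol} is a form $\dlog u_1\wedge\cdots\wedge\dlog u_j$ in which each $u_s$ is a unit or one of $T_1,\ldots,T_a$; for $j=0$ the only symbol is $1$.
Symbols in $\omega^j$ are closed and fixed by $C$.

\begin{lem}\label{lem:finite}
If $\eta\in\omega^j$ is indefinitely closed, then the set $\{C^m\eta\}_{m\geqslant0}$ is finite.
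\end{lem}
\begin{proof}
As $R_0$ is reduced and noetherian, we may localise at one of its generic points.
There $\omega$ becomes the ordinary de Rham complex of a field, with its usual Cartier operator.
This field is separable algebraic over the function field of a normal projective $k$-variety $Y$, which we can choose so that $\eta$ is a rational form on $Y$.
Let $Y^\circ$ be the smooth locus, and choose an effective divisor $Z$ with $\eta\in H^0(Y^\circ,\Omega^j(Z))$.
This group is finite, since it is the space of sections of a reflexive coherent sheaf on $Y$ and $k$ is finite.
If $\theta$ is a closed element of it and $f$ is a local equation for $Z$, then $fC\theta=C(f^p\theta)$ is regular.
So the group contains all $C^m\eta$.
\end{proof}

\begin{lem}\label{lem:symbols}
A closed form $\theta\in\omega^j$ with $C\theta=\theta$ is a sum of symbols.
\end{lem}
\begin{proof}
For the ordinary de Rham complex of a local ring $B$ which is ind-\'etale over a smooth $k$-algebra, the statement is known; see \cite[0.2.4.2]{Ill} and \cite[Theorem 1.2]{Mor}.
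It extends to forms with logarithmic poles along $t_1\cdots t_b=0$, where $t_1,\ldots,t_b$ are part of a system of \'etale coordinates, by induction on $b$.
Indeed, the residue along $t_b$ of a form fixed by $C$ is fixed by $C$, hence is a sum of symbols on $B/t_b$.
Lifting these symbols and subtracting their product with $\dlog t_b$ removes the pole along $t_b$.

We reduce to this case.
Since $R_0$ is henselian and ind-\'etale over $k[T]/X$, for $1\leqslant t\leqslant a$ it has a unique local $k$-endomorphism $e_t$ which kills $T_t$, fixes the other variables and induces the identity on the residue field.
By uniqueness, the $e_t$ are commuting idempotents and $e_t\equiv1\bmod T_t$.
They commute with Frobenius and with the derivations $\partial_s$, as one checks on monomials.
So they act on $\omega=R_0\otimes\bigwedge^\bullet L$, compatibly with $d$ and $\sF$.
The operator $\prod_{t=1}^a(1-e_t)$ vanishes modulo each of $T_1,\ldots,T_a$, so it is zero.
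Thus $\theta$ is a signed sum of the forms $e_I\theta$, where $e_I=\prod_{t\in I}e_t$ and $\emptyset\neq I\subset\{1,\ldots,a\}$.

The ring $B=e_IR_0\simeq R_0/(T_t)_{t\in I}$ is ind-\'etale over a smooth $k$-algebra.
Choose $t_0\in I$, so that the $\dlog T_t$ with $t\neq t_0$ form a basis of $L$.
Then $e_I\omega$ is the tensor product of the de Rham complex of $B$, with logarithmic poles along the $T_t$ for $t\leqslant a$, $t\notin I$, and the exterior algebra on the $\dlog T_t$ for $t\in I\smallsetminus\{t_0\}$.
The Cartier operator acts through the first factor.
So the first paragraph applies to the coefficients of $e_I\theta$.
\end{proof}

\subsection{Logarithmic classes}

Let $\Lambda^j\subset H^j(\hO_R)$ be the subgroup generated by the classes
\[
\Tr_{R'/R}\,[\,c\dlog u_1\wedge\cdots\wedge\dlog u_j\,],
\]
where $R'$ is a constant extension of $R$ attached to some $K'/K$, $c\in O_{K'}$, and each $u_s$ lies in $R'^\times\cup\{T_1,\ldots,T_a\}$.
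It is an $O_K$-submodule.

\begin{prop}\label{prop:generation}
Set $H=H^j(\hO_R)$.
Then $H=\Lambda^j+H_{\mathrm{tors}}+p^nH$ for every $n$.
\end{prop}
\begin{proof}
It is enough to show that $H=\Lambda^j+H_{\mathrm{tors}}+\varpi H$.

We first lift the Cartier operator.
Let $f_0:W[X]\to O_K$ send $X$ to $\varpi$, let $f_m=f_0\varphi^m$, and set $M_m=\Omega\otimes_{W[X],f_m}O_K$.
These complexes have $p$-adically complete and torsion-free terms, and $M_0=\hO_R$.
We identify each $M_m/\varpi$ with $\omega$ by $x\mapsto x\otimes1$; this is semilinear for an automorphism of $k$.
The map $\sF\otimes1$ is an $O_K$-linear morphism of complexes $M_{m+1}^{[p]}\to M_m$.
By Lemma \ref{lem:cartier} it is a quasi-isomorphism modulo $\varpi$, and hence a quasi-isomorphism.
So every $x\in H^j(M_m)$ can be written as $[\sF z]$, for a closed $z\in M_{m+1}^j$ which is unique modulo $p\,dM_{m+1}^{j-1}$.
Define
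\[
\kappa(x)=[z]\in H^j(M_{m+1}),\qquad\rho(x)=z\bmod\varpi\in\omega^j .
\]
The map $\kappa$ is $O_K$-linear and surjective, and its kernel is killed by $p$.
The map $\rho$ is the composite $H^j(M_m)\to H^j(\omega)\xrightarrow{C}\omega^j$, so its kernel is $\varpi H^j(M_m)$.
Moreover $\rho(x)$ is closed and $\rho(\kappa x)=C\rho(x)$.
This has two consequences for $x\in H$:
\begin{enumerate}
\item[(a)] The form $\rho(x)$ is indefinitely closed.
\item[(b)] If $C^m\rho(x)=0$, then $\kappa^mx\in\varpi H^j(M_m)=\kappa^m(\varpi H)$, so $x\in H_{\mathrm{tors}}+\varpi H$.
\end{enumerate}

Now fix $x\in H$.
By (a) and Lemma \ref{lem:finite}, the form $\rho(x)$ lies in a finite group of closed forms which is stable under $C$.
So $\rho(x)=\eta_0+\eta_1$, with $\eta_0,\eta_1$ indefinitely closed, $C^m\eta_0=0$ and $C^f\eta_1=\eta_1$ for some $m,f\geqslant1$.
We may assume that $[k:\FF_p]$ divides $f$.
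Let $K'/K$ be the unramified extension whose residue field $k'$ has $p^f$ elements, let $R'$ be a corresponding constant extension, and set $H'=H^j(\hO_{R'})$.
For $b\in k'$, the form
\[
\theta(b)=\textstyle\sum_{s=0}^{f-1}C^s(b\eta_1)=\sum_{s=0}^{f-1}b^{p^{-s}}C^s\eta_1
\]
on $R'/\varpi$ is fixed by $C$.
If $(b_t)$ and $(b_t^*)$ are bases of $k'/\FF_p$ which are dual for the trace form, then $\eta_1=\sum_tb_t^*\theta(b_t)$.
By Lemma \ref{lem:symbols}, it follows that $\eta_1$ is a $k'$-linear combination of symbols.
As $\rho$ is semilinear and sends a symbol to its reduction, there is an $O_{K'}$-linear combination $y\in H'$ of symbols on $R'$ with $\rho(y)=\eta_1$.
Applying (b) to $x-y$ over $R'$, we get $x\in y+H'_{\mathrm{tors}}+\varpi H'$.

Finally, as $K'/K$ is unramified, there is $b\in O_{K'}$ with $\sum_{\sigma\in\Delta}\sigma(b)=1$.
Then $x=\Tr_{R'/R}(bx)$ lies in $\Tr_{R'/R}(by)+H_{\mathrm{tors}}+\varpi H$, and $\Tr_{R'/R}(by)\in\Lambda^j$.
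\end{proof}

\section{Syntomic complexes and the exponential map}\label{sec:syn}

In this section we transport the logarithmic classes to \'etale cohomology and show that their images are motivic.

\subsection{Syntomic complexes}

Let $S$ be the $p$-adically completed divided power envelope of $W[X]\to O_K$.
It has the topological $W$-basis $X^m/\lfloor m/e\rfloor!$, $m\geqslant0$, and its divided power filtration has graded pieces $O_K\cdot P^{[m]}$.
Set $D=S\widehat\otimes_{W[X]}R^+$, and let $\cD=D\otimes\bigwedge^\bullet\widetilde L$ be its logarithmic de Rham complex.
It carries the filtration $\mathrm{Fil}^r\cD^j=\mathrm{Fil}^{r-j}D\otimes\bigwedge^j\widetilde L$ and the Frobenius $\varphi$, equal to $p^j\sF$ in degree $j$.
Define the mapping fibres and the quotient
\[
\Syn(R,r)=\big[\mathrm{Fil}^r\cD\xrightarrow{p^r-\varphi}\cD\big],\qquad
\HK(R,r)=\big[\cD\xrightarrow{p^r-\varphi}\cD\big],\qquad
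\DR(R,r)=\cD/\mathrm{Fil}^r\cD .
\]
The differential of the first two complexes is $(x,y)\mapsto(dx,(p^r-\varphi)x-dy)$.
They have products, given for $(x,y)$ of degree $i$ and twist $r$ by
\begin{equation}\label{eq:product}
(x,y)\cdot(x',y')=\big(xx',\ (-1)^ip^rxy'+y\varphi(x')\big).
\end{equation}
We have an exact sequence $0\to\Syn(R,r)\to\HK(R,r)\to\DR(R,r)\to0$ of complexes with torsion-free terms.
Let $\delta$ be its boundary map, and let $\pi:\DR(R,r)\to\hO_R/\hO_R^{\geqslant r}$ be the natural projection.
A subscript $n$ denotes reduction modulo $p^n$.

The filtered complex $\cD/p^n$ computes absolute log-crystalline cohomology.
So the cohomology groups modulo $p^n$ of these complexes, and the maps $\delta$ and $\pi$, do not depend on the coordinates and are functorial.
The complex $\Syn(R,r)_n$ computes the cohomology of $\mathrm{Spec}\,R_0$ with values in $\mathcal S_n(r)$ (see \cite[\S1.1.2]{CN}).
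As $R$ is henselian local, the period map induces
\[
\alpha:H^i(\Syn(R,r)_n)\longrightarrow\Het^i(R[1/p],\ZZ/p^n(r)).
\]
These maps are functorial and compatible with change of $n$.
They respect products up to a power of $p$ depending only on the twists, which comes from our identification of $\ZZ_p(r)'$ with $\ZZ_p(r)$; see \cite[\S3.1]{Tsu}.

\subsection{Comparison with de Rham cohomology}

\begin{prop}\label{prop:comparison}
There is an integer $N$, depending only on $K$ and $r$ (and on $d$ if $p=2$), such that for all $i\leqslant r-1$ and all $n$ the three maps
\[
H^{i-1}(\hO_R/p^n)\xleftarrow{\ \pi\ }H^{i-1}(\DR(R,r)_n)\xrightarrow{\ \delta\ }H^i(\Syn(R,r)_n)\xrightarrow{\ \alpha\ }\Het^i(R[1/p],\ZZ/p^n(r))
\]
are $p^N$-isomorphisms.
\end{prop}
\begin{proof}
In this proof, a group is \emph{bounded} if it is killed by a power of $p$ with the stated dependence.
By Theorem \ref{thm:CN}, the cone of the period map has bounded cohomology sheaves in degrees $-1,\ldots,r-1$, and none in lower degrees.
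So its hypercohomology on $\mathrm{Spec}\,R_0$ is bounded in degrees $\leqslant r-1$, which proves the claim for $\alpha$.

Next consider $\pi$.
The complex $\mathrm{gr}^m\cD$ equals $\widehat R\,P^{[m-j]}\otimes\bigwedge^j\widetilde L$ in degree $j\leqslant m$.
Its differential is $\widehat R$-linear and sends $P^{[m-j]}\otimes\xi$ to $\varpi P'(\varpi)P^{[m-j-1]}\otimes\dlog X\wedge\xi$.
A splitting $\widetilde L=L\oplus\ZZ\dlog X$ exhibits $\mathrm{gr}^m\cD$ as the direct sum of $\hO_R^m[-m]$ and of two-term complexes given by multiplication by $\varpi P'(\varpi)$.
So the kernel of $\pi$ modulo $p^n$ has a filtration with $r$ graded pieces, whose cohomology is killed by $\varpi P'(\varpi)$.
Since $i-1\leqslant r-2$, the truncation of $\hO_R$ does not affect $H^{i-1}$, and the claim for $\pi$ follows.

For $\delta$ we must show that $H^j(\HK(R,r)_n)$ is bounded for $j\leqslant r-1$.
Let $S^{>0}$ be the kernel of the map $S\to W$, $X\mapsto0$.
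It gives an exact sequence $0\to\cD^{>0}\to\cD\to\overline\cD\to0$ of $\varphi$-stable complexes with torsion-free terms, where $\overline\cD=\widetilde\Omega/X$.
It suffices to show that $p^r-\varphi$ has bounded kernel and cokernel on $H^j(\cD^{>0}/p^n)$ and on $H^j(\overline\cD/p^n)$, for $j\leqslant r-1$.

For $m\geqslant1$, the integer $\lfloor p^\nu m/e\rfloor!/\lfloor m/e\rfloor!$ is divisible by $\lfloor(p^\nu-1)/e\rfloor!$.
Hence $\varphi^\nu(S^{>0})\subset p^{\nu r+1}S^{>0}$ for some $\nu$ depending only on $p$, $e$ and $r$.
So $\varphi^\nu=p^{\nu r+1}g$ for an endomorphism $g$ of the complex $\cD^{>0}$.
The operator $p^r-\varphi$ divides $p^{\nu r}-\varphi^\nu=p^{\nu r}(1-pg)$ on both sides, and $1-pg$ is invertible modulo $p^n$.
This settles the case of $\cD^{>0}$.

On $\overline\cD$ we have $\varphi=\sF\beta$, where $\beta:\overline\cD\to\overline\cD^{[p]}$ is multiplication by $p^j$ in degree $j$.
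Multiplication by $p^{r-j}$ in degrees $j\leqslant r$ induces a map
\[
\gamma:H^j(\overline\cD^{[p]}/p^n)\longrightarrow H^j(\overline\cD/p^n)\qquad(j\leqslant r-1),
\]
with $\gamma\beta=p^r$ and $\beta\gamma=p^r$.
Filter both groups by the classes of cocycles divisible by $p^s$, for $0\leqslant s\leqslant n$.
By Lemma \ref{lem:cartier} and d\'evissage, $\sF:p^s\overline\cD^{[p]}/p^n\to p^s\overline\cD/p^n$ is a quasi-isomorphism for every $s$.
So $\sF$ is an isomorphism of filtered groups.
The map $\gamma$ strictly raises the filtration, since $r-j\geqslant1$.
Thus $\gamma-\sF$ is bijective, and $p^r-\varphi=(\gamma-\sF)\beta$ is a $p^r$-isomorphism.
\end{proof}

Set $\hH^j_{\mathrm{dR}}(R)=\lim_nH^j(\hO_R/p^n)$; it is a quotient of $H^j(\hO_R)$.
For $i\leqslant r-1$, compose the quasi-inverse of $\pi$ with $\alpha\delta$, compose the quasi-inverses of $\alpha$ and $\delta$ with $\pi$, and pass to the limit over $n$.
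We obtain functorial homomorphisms
\begin{equation}\label{eq:exp}
\Exp:\hH^{i-1}_{\mathrm{dR}}(R)\longrightarrow\hH^i(R[1/p],r),\qquad\Log:\hH^i(R[1/p],r)\longrightarrow\hH^{i-1}_{\mathrm{dR}}(R),
\end{equation}
whose composites in both orders equal $p^{6N}$.

\subsection{The image of logarithmic classes}

\begin{prop}\label{prop:motivic}
For $1\leqslant i\leqslant r-1$, the group $\Exp(\Lambda^{i-1})$ consists of motivic classes.
\end{prop}
\begin{proof}
Set $j=i-1$ and $m=r-j\geqslant2$.
Let $R'$ be a constant extension, and let $y=[c\dlog u_1\wedge\cdots\wedge\dlog u_j]$ be as in the definition of $\Lambda^j$.
The pullback of $\Exp(\Tr_{R'/R}y)$ to $R'[1/p]$ is $\sum_{\sigma\in\Delta}\sigma\Exp(y)$.
By Lemma \ref{lem:transfer}, it is therefore enough to show that $\Exp(y)$ is motivic, and for this we may multiply $c$ by a power of $p$.
By Proposition \ref{prop:comparison} for the ring $O_{K'}$, we may thus assume that $c=\pi(\tilde c)$ with $\tilde c\in H^0(\DR(O_{K'},m))$.

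Lift each $u_s$ to an element $\tilde u_s$ of $R'^+$ which is a unit or one of the variables.
Then $\tilde u_s^p/\varphi(\tilde u_s)\in1+pR'^+$, and
\[
z_s=\big(\dlog\tilde u_s,\ \log(\tilde u_s^p/\varphi(\tilde u_s))\big)
\]
is a $1$-cocycle of $\Syn(R',1)$.
The class $\tilde y=[\tilde c\dlog\tilde u_1\wedge\cdots\wedge\dlog\tilde u_j]\in H^j(\DR(R',r))$ satisfies $\pi(\tilde y)=y$, so $\Exp(y)=p^{2N}\alpha\delta(\tilde y)$.
By \eqref{eq:product}, right multiplication by the cocycle $z_1\cdots z_j$ is a morphism of complexes $\HK(O_{K'},m)\to\HK(R',r)$, of degree $j$.
It preserves the syntomic subcomplexes and sends $\tilde c$ to $\tilde y$ on the quotients.
Hence
\[
\delta(\tilde y)=\delta(\tilde c)\cdot[z_1]\cdots[z_j].
\]
Up to a power of $p$, the class $\Exp(y)$ is therefore the cup product of $\alpha\delta(\tilde c)\in\hH^1(K',m)$ with the classes $\alpha[z_s]\in\hH^1(R'[1/p],1)$.
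The first is motivic by Proposition \ref{prop:point}.
The others are motivic because $\HM^2(R'[1/p],1)=\mathrm{Pic}(R'[1/p])=0$, the ring $R'$ being regular local.
So $\Exp(y)$ is motivic.
\end{proof}

\section{$p$-adic nearby cycles and $K$-theory}\label{sec:main}

We can now prove the results stated in the introduction.

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $R$ satisfy Assumption \ref{assum} and set $A=R[1/p]$.
Then $T_p\HM^i(A,r)=0$ and $T_pK_n(A)=0$ for all $i,r,n$.
For $i\leqslant r$, the regulator induces an isomorphism $\HM^i(A,r)^\wedge\simeq\hH^i(A,r)$.
\end{thm}
\begin{proof}
By \eqref{eq:basic} and Lemma \ref{lem:adams}, it suffices to show that $Q=T_p\HM^{i+1}(A,r)$ vanishes for all $i$ and $r$.
For $i\geqslant r$ this is Lemma \ref{lem:above}.
For $i\leqslant r-1$, consider the composite
\[
\Theta:H^{i-1}(\hO_R)\longrightarrow\hH^{i-1}_{\mathrm{dR}}(R)\xrightarrow{\ \Exp\ }\hH^i(A,r)\longrightarrow Q .
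\]
The outer maps are surjective, so the image of $\Theta$ contains $p^{6N}Q$.
We claim that $\Theta=0$; this is clear if $i\leqslant0$.
For $i\geqslant1$, the map $\Theta$ kills $\Lambda^{i-1}$ by Proposition \ref{prop:motivic}, and it kills torsion because $Q$ is torsion free.
By Proposition \ref{prop:generation}, its image lies in $\bigcap_np^nQ=0$.
So $p^{6N}Q=0$, and $Q=0$.
\end{proof}

\subsection{Discretely valued fields}

\begin{cor}\label{cor:fields}
Let $\mathcal K$ be a complete discretely valued field of mixed characteristic $(0,p)$ whose residue field is finitely generated over $\FF_p$.
Then $T_p\HM^i(\mathcal K,r)=0$ and $T_pK_n(\mathcal K)=0$ for all $i,r,n$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:adams} we need only consider motivic cohomology, and by Lemma \ref{lem:transfer} we may replace $\mathcal K$ by a finite extension.
The largest perfect subfield of the residue field is finite.
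So Epp's theorem \cite{Epp} provides a finite extension $K/\QQ_p$ such that a uniformiser of $K$ is a uniformiser of the compositum $\mathcal KK$.
Replace $\mathcal K$ by $\mathcal KK$.

Lift a separating transcendence basis of the residue field over $k$ to units $T_2,\ldots,T_{d+1}$ of $O_{\mathcal K}$.
By Hensel's lemma, $O_{\mathcal K}$ is the completion of a finite \'etale local algebra $R$ over the henselisation of $O_K[T_2^{\pm1},\ldots,T_{d+1}^{\pm1}]$ at $(\varpi)$.
This $R$ satisfies Assumption \ref{assum} with $a=1$, and the fields $R[1/p]$ and $\mathcal K$ have the same absolute Galois group.
By Theorem \ref{thm:main}, every class in $\hH^i(\mathcal K,r)=\hH^i(R[1/p],r)$ is motivic for $i\leqslant r$.
So $T_p\HM^{i+1}(\mathcal K,r)=0$ for $i\leqslant r$.
In higher degrees the motivic cohomology of a field is zero.
\end{proof}

\subsection{Ind-smooth algebras}

In this subsection $p$ is odd.
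We assume this only so that the constant in Theorem \ref{thm:CN} does not depend on the dimension.

\begin{thm}\label{thm:dR}
Let $R$ be a henselian local ring of residue characteristic $p$ which is a filtered colimit of smooth $O_K$-algebras.
For $i<r$, there is an isogeny
\[
T_p\HdR^i(R)\longrightarrow T_p\HM^{i+1}(R[1/p],r),
\]
functorial for local homomorphisms.
Moreover $V_pK_n(R[1/p])\simeq\bigoplus_{s\geqslant0}V_p\HdR^{n-1-2s}(R)$ for all $n\geqslant0$.
\end{thm}
\begin{proof}
Henselising the smooth algebras at the preimages of the maximal ideal, we write $R$ as a filtered colimit of rings $R_\lambda$ which satisfy Assumption \ref{assum} with $a=1$.
Motivic cohomology, \'etale cohomology with finite coefficients and the de Rham complex all commute with this colimit.
The constant of Proposition \ref{prop:comparison} does not depend on $\lambda$.
Taking first the colimit over $\lambda$ and then the limit over $n$, we obtain the maps \eqref{eq:exp} for $R$, where $\hH^j_{\mathrm{dR}}(R)=\lim_nH^j(\Omega^\bullet_{R/O_K}/p^n)$.
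They are compatible with the maps for the $R_\lambda$.

The terms of $\Omega^\bullet_{R/O_K}$ are torsion free, so we have an exact sequence
\begin{equation}\label{eq:dR}
0\longrightarrow\HdR^{i-1}(R)^\wedge\longrightarrow\hH^{i-1}_{\mathrm{dR}}(R)\longrightarrow T_p\HdR^i(R)\longrightarrow0,
\end{equation}
and likewise for $R_\lambda$.
The surjection $H^{i-1}(\hO_{R_\lambda})\to T_p\HdR^i(R_\lambda)$ kills torsion.
It also kills $\Lambda^{i-1}$, whose elements are represented by closed forms in $\Omega^{i-1}_{R_\lambda/O_K}$.
So $T_p\HdR^i(R_\lambda)=0$ by Proposition \ref{prop:generation}.
We also have $T_p\HM^{i+1}(R_\lambda[1/p],r)=0$ by Theorem \ref{thm:main}.

Every element of $\HdR^{i-1}(R)$ comes from some $R_\lambda$.
Hence the map $\hH^{i-1}_{\mathrm{dR}}(R)\to T_p\HM^{i+1}(R[1/p],r)$ induced by $\Exp$ kills the image of $\HdR^{i-1}(R)$.
Its target is $p$-adically separated, so it kills $\HdR^{i-1}(R)^\wedge$.
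In the same way, the map $\hH^i(R[1/p],r)\to T_p\HdR^i(R)$ induced by $\Log$ kills $\HM^i(R[1/p],r)^\wedge$.
By \eqref{eq:basic} and \eqref{eq:dR}, we obtain maps in both directions between the two Tate modules, with composites $p^{6N}$.
This proves the first assertion.

For a local ring of a smooth scheme over $O_K$ or over $k$, motivic cohomology vanishes in degrees above the weight \cite[Corollary 4.4]{Gei}.
By the localisation sequence, $\HM^i(R_\lambda[1/p],r)=0$ for $i>r$.
So Lemma \ref{lem:adams} applies to $R[1/p]$ with $c=0$, and gives
\[
V_pK_n(R[1/p])\simeq\textstyle\bigoplus_{r=0}^nV_p\HM^{2r-n}(R[1/p],r)\simeq\bigoplus_{r=0}^nV_p\HdR^{2r-n-1}(R).\qedhere
\]
\end{proof}

\begin{exm}\label{exm:sharp}
The following two rings are ind-smooth over $O_K$ by Popescu's theorem.

(i) Let $R=O_K\otimes_WW(k_1)$, where $k_1/k$ is a perfect field which is not algebraic over $k$.
Then $\hH^0_{\mathrm{dR}}(R)=R$, whereas the elements of $\HdR^0(R)$ are algebraic over $K$.
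By \eqref{eq:dR} we have $T_p\HdR^1(R)\neq0$.
So $K_n(R[1/p])$ contains $\QQ_p/\ZZ_p$ for every even $n\geqslant2$.

(ii) Let $R=O_K[[x]]$, so that $\Omega^1_{R/O_K}/p^n$ is free on $dx$.
Let $(a_m)$ be a sequence in $\{0,1\}$ which is not eventually periodic.
The form $\eta=\sum_{m\geqslant0}a_mx^{p^m-1}dx$ defines a class in $\hH^1_{\mathrm{dR}}(R)$.
Modulo $\varpi$, the Cartier operator shifts the sequence $(a_m)$, so the orbit of $\eta$ is infinite.
On the other hand, a class in $\HdR^1(R)^\wedge$ is represented modulo $\varpi$ by a closed form coming from some $R_\lambda$.
Its orbit is finite, by Lemma \ref{lem:finite} and assertion (a) in the proof of Proposition \ref{prop:generation}.
Thus $T_p\HdR^2(R)\neq0$, and $K_n(O_K[[x]][1/p])$ contains $\QQ_p/\ZZ_p$ for every odd $n\geqslant3$.
By Theorem \ref{thm:main}, this does not happen for the henselisation of $O_K[x]$ at $(\varpi,x)$.
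\end{exm}

\end{document}
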